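# Limit Laws for $q$-Regular Sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Regular sequences usually oscillate too much to have an asymptotic expansion, so their general analysis has concentrated on summatory functions. In this article, the sequences themselves are analyzed. For every $q$-regular sequence $x$ with algebraic values, the integers split into finitely many classes, on each of which $x(n)$ either almost always vanishes or almost always has size $n^{\alpha+o(1)}$. On each class of the second kind, $\log|x(n)|$ has a limit law at the scale $\sqrt{\log n}$, namely that of a Brownian last passage time. The matrices may be singular, reducible and of arbitrary signs. The limit law holds outside a set of digit lengths of density zero, which is empty under a simple condition on eigenvalues.

The method also gives a limit law for the logarithm of the norm of every product of independent, identically distributed invertible matrices with finite second moment, without any irreducibility assumption. Three particular sequences are discussed; one leads to the largest eigenvalue of a Gaussian Hermitian matrix.

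## 1 Introduction

**$q$-Regular Sequences.** Let $q\ge2$ be an integer. A sequence $x$ is $q$-regular in the sense of Allouche and Shallit [AS92] if $x(n)$ is a coefficient of a product of matrices selected by the $q$-ary digits of $n$. Heuberger, Krenn and Lipnik [HKL22] showed that all $q$-recursive sequences are of this kind. Summatory functions of regular sequences are described by the theorems of Dumas [Du13] and of Heuberger and Krenn [HK20].

As explained in [HKL22, Section 4.2] and [HKL24], one passes to sums because the sequence itself fluctuates too much. A sum, however, may be dominated by a few large terms or be small through cancellation. We therefore return to the underlying question: how large is $x(n)$ for a typical $n$, and how is its size distributed?

**Earlier Results.** Normal limit laws are known for several subclasses; see Heuberger, Kropf and Prodinger [HKP15] for output sums of transducers, Kropf and Wagner [KW17] for quasiadditive and quasimultiplicative functions, and Bettin, Drappeau and Spiegelhofer [BDS19] for the logarithm of Stern's diatomic sequence.

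The closest general results concern random matrix products. After the work of Furstenberg and Kesten [FK60], central limit theorems were proved by Le Page [LP82], Guivarc'h and Raugi [GR85], and Benoist and Quint [BQ16a, BQ16b]. These assume invertible matrices which act irreducibly or generate a reductive group. Laws of large numbers for reducible products are due to Furstenberg and Kifer [FK83] and Hennion [He84]. Non-normal limits are known in particular settings; see Grincevičius [Gr74], Bougerol and Jeulin [BJ02], and [BQ16a]. Linear representations of regular sequences are often singular and reducible at the same time, as are several of those constructed in [HKL22].

**Limit Laws for All Regular Sequences.** Theorems A and B determine the typical growth and the limit law of every regular sequence with algebraic values. Remark 3.1 shows that algebraicity cannot be dropped and that the class of limit laws is essentially the right one. It also shows that removing the exceptional lengths in general is equivalent to a Diophantine problem on linear recurrences.

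**Random Matrix Products.** Theorem C removes all algebraic hypotheses from the limit theorem for the norm of a random product of invertible matrices. To our knowledge, the existence of a limit law in this generality is new.

**Three Particular Sequences.** In Section 5, we treat Stern's diatomic sequence, the number of unbordered factors in the Thue–Morse sequence, and weighted row sums in a generalized Pascal's triangle.

**Proofs.** The proofs are gathered in Section 6. The main difficulty is cancellation. Inserting a few prescribed digits at random places hardly changes the distribution of a random word, and we show that a linear combination of such insertions isolates any chosen path through the composition factors. The use of finitely many elements in general position is in the spirit of Abels, Margulis and Soifer [AMS95] and Eskin, Mozes and Oh [EMO05].

## 2 Brief Introduction to Regular Sequences and Last Passage Times

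A *linear representation with offset $n_0$* of a sequence $x$ consists of a row vector $u$, square matrices $A_0,\dots,A_{q-1}$ and a sequence $v$ of column vectors such that $x=uv$ and
$$v(qn+r)=A_rv(n)\qquad(n\ge n_0,\ 0\le r<q).$$
A sequence is $q$-regular if and only if it has such a representation [AS92, HKL22]. If its values are algebraic, the representation can be chosen with algebraic entries, and we always do so. Digits are read from the least significant one, and $A_c=A_{d_0}\cdots A_{d_{k-1}}$ for a word $c=d_0\ldots d_{k-1}$. *Almost all* means all but $o(N)$ of the integers below $N$.

**Definition 2.1 (Last Passage Variable).** Let $\mathcal X$ be a finite set and $\mathcal C$ a finite non-empty set of non-empty words over $\mathcal X$. For a path $y=(y_\chi)_{\chi\in\mathcal X}$, set
$$\operatorname{LP}_{\mathcal C}(y;t)=\max_{\chi_1\ldots\chi_k\in\mathcal C}\ \sup_{0=t_0\le\dots\le t_k=t}\ \sum_{j=1}^k\bigl(y_{\chi_j}(t_j)-y_{\chi_j}(t_{j-1})\bigr).$$
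A *last passage variable* is a random variable $\operatorname{LP}_{\mathcal C}(W;1)$, where $W$ is a centered Brownian motion in $\mathbb R^{\mathcal X}$ with an arbitrary, possibly singular, covariance matrix.

For a single letter, this is a centered normal variable. For one word of $k$ distinct letters and independent standard motions, it is the functional of Glynn and Whitt [GW91]. By Baryshnikov [Ba01] and Gravner, Tracy and Widom [GTW01], it is then distributed as the largest eigenvalue of a $k\times k$ matrix from the Gaussian unitary ensemble (GUE), normalized to have standard normal diagonal entries.

## 3 Limit Laws

**Theorem A (Typical Growth).** *Let $x$ be a $q$-regular sequence with algebraic values. There are a partition $\mathbb N_0=\Omega_0\cup\dots\cup\Omega_h$, real numbers $\alpha_1,\dots,\alpha_h$, an integer $p\ge1$ and continuous $p$-periodic functions $\Psi_0,\dots,\Psi_h$ with the following properties.*

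*(a) We have $\#\{n<N: n\in\Omega_j\}=N\Psi_j(\log_qN)+o(N)$ for $0\le j\le h$.*

*(b) We have $x(n)=0$ for almost all $n\in\Omega_0$.*

*(c) For $j\ge1$ and $\varepsilon>0$, we have $n^{\alpha_j-\varepsilon}\le|x(n)|\le n^{\alpha_j+\varepsilon}$ for almost all $n\in\Omega_j$.*

In particular, the zero set of $x$ has a logarithmic density. For automatic sequences, this is due to Cobham [Co72].

**Theorem B (Limit Law).** *The data of Theorem A can be chosen such that there are last passage variables $Z_1,\dots,Z_h$ and a set $\mathcal E\subseteq\mathbb N$ of density zero with*
$$\frac1N\,\#\Bigl\{n<N: n\in\Omega_j,\ \frac{\log|x(n)|-\alpha_j\log N}{\sqrt{\log N}}\le t\Bigr\}=\Psi_j(\log_qN)\,\mathbb P(Z_j\le t)+o(1)$$
*as $N\to\infty$ with $\lfloor\log_qN\rfloor\notin\mathcal E$. Here $1\le j\le h$, and $t$ is any continuity point of the distribution function of $Z_j$.*

*We may take $\mathcal E=\emptyset$ under the following condition.*

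*(E) Among the non-empty products of the $A_r$ of least rank, there is one for which every quotient of two non-zero eigenvalues of equal modulus is a root of unity.*

For instance, (E) holds if one product of least rank has only real eigenvalues.

**Theorem C (Random Matrix Products).** *Let $g_1,g_2,\dots$ be independent and identically distributed in $\mathrm{GL}_D(\mathbb C)$, and let $\log\|g_1\|$ and $\log\|g_1^{-1}\|$ have finite second moments. Let $\lambda$ be the top Lyapunov exponent. Then*
$$\frac{\log\|g_1\cdots g_n\|-\lambda n}{\sqrt n}$$
*converges in distribution to a last passage variable.*

**Remark 3.1.**

1. *The exceptional set.* Call a non-zero linear recurrence sequence non-degenerate if no quotient of distinct characteristic roots is a root of unity. Consider the following statement, which is open as far as we know.

   (H) Every non-degenerate linear recurrence sequence $U$ of algebraic numbers with largest root modulus $R>0$ satisfies $\log|U(\ell)|=\ell\log R+o(\sqrt\ell)$.

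   Our proof shows that (H) allows $\mathcal E=\emptyset$ for every $x$. Conversely, suppose that $\mathcal E=\emptyset$ is allowed for the regular sequence $x(n)=U(\lfloor\log_qn\rfloor)$, $n\ge1$. The estimate in (H) holds on a set of density one, by the equidistribution argument of Section 6.6 applied to residue classes. So the limit law is concentrated at zero, and taking $N=q^{\ell+1}$ gives (H) for $U$.

2. *Algebraicity is needed.* Choose an irrational $\theta$ with $\sum_k2^{-k}\log|\sin\pi k\theta|=-\infty$. Let $x(n)$ be the product of $\sin\pi k\theta$ over the lengths $k$ of the maximal runs of ones in the binary expansion of $n$. This sequence is $2$-regular and has no zeros. By the law of large numbers, $\log|x(n)|/\log n\to-\infty$ in probability.

3. *Every set $\mathcal C$ occurs, with a dense set of covariance matrices.* Take $q^b>|\mathcal X|$ and positive rationals $w_\chi(d)$ for $0\le d<q^b$ with $\prod_dw_\chi(d)=1$. If $n$ has the $q^b$-ary digits $d_0,\dots,d_{L-1}$, set
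$$x(n)=\sum_{\chi_1\ldots\chi_k\in\mathcal C}\ \sum_{0=i_0\le\dots\le i_k=L}\ \prod_{j=1}^k\ \prod_{i_{j-1}\le i<i_j}w_{\chi_j}(d_i).$$
   This sequence is $q$-regular. Its logarithm is that of the largest summand up to $O(\log L)$, so Donsker's theorem gives the claim.

4. The variables $Z_j$ may vanish identically. This happens for sequences of polylogarithmic size, such as the sum of digits, whose fluctuations live on a finer scale.

## 4 Determining the Limit Law

In this section, we construct the classes $\Omega_j$, the exponents $\alpha_j$ and the variables $Z_j$.

### 4.1 Graded Walks

A *graded walk* is a sequence of independent, identically distributed *steps* $\gamma_i=(g_i,\tau_i)\in\mathrm{GL}_D(\mathbb C)\times\mathbb N$ such that $\log\|g_1\|$, $\log\|g_1^{-1}\|$ and $\tau_1$ have finite second moments. The second coordinate is the *degree*. The numbers $T_k=\tau_1+\dots+\tau_k$, $k\ge0$, are the *epochs*, and we write $g(T_i,T_j)=g_{i+1}\cdots g_j$.

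Let $\Gamma$ be the monoid and $\Lambda$ the closed subgroup of $\mathrm{GL}_D(\mathbb C)\times\mathbb Z$ generated by the support of $\gamma_1$. Let $\Lambda_n$ be the set of elements of degree $n$. The walk is *connected* if every integer is a degree in $\Lambda$ and the matrix groups given by $\Lambda$ and $\Lambda_0$ have Zariski connected real Zariski closures. Their complex Zariski closures are then connected, hence irreducible.

**Lemma 4.1.** *For every graded walk, there are an open subgroup $\Lambda'\subseteq\Lambda$ of finite index and an integer $p\ge1$ with the following property. Multiplying together the steps between successive visits of $\gamma_1\cdots\gamma_k$ to $\Lambda'$, and dividing all degrees by $p$, gives a connected graded walk with group $\Lambda'$.*

For a connected walk, the probability $\pi_\ell$ that $\ell$ is an epoch tends to $\pi_\infty=1/\mathbb E\tau_1$ by the renewal theorem. Let $\mathbb P_\ell$ be the measure conditioned on this event. Under $\mathbb P_\ell$, the steps up to time $\ell$ form a *bridge of length $\ell$*. We write $o_P$ and $O_P$ for estimates in probability. As $\pi_\infty>0$, such estimates carry over from $\mathbb P$ to $\mathbb P_\ell$.

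### 4.2 States and Chains

Fix a connected walk. Let $\mathcal A$ and $\mathcal A_0$ be the complex algebras spanned by the matrices of $\Lambda$ and $\Lambda_0$. By the Wedderburn–Malcev theorem, $\mathcal A_0=\mathcal S\oplus\mathcal J_0$, where $\mathcal J_0$ is the radical and $\mathcal S=\bigoplus_i\mathcal S_i$ is a sum of full matrix algebras, unique up to conjugation.

Conjugation by $\Lambda$ preserves $\mathcal A_0$. By connectedness, it fixes each simple factor of $\mathcal A_0/\mathcal J_0$. Take a matrix of degree one. After multiplication by a unit of $\mathcal A_0$, it normalizes each $\mathcal S_i$. By the Skolem–Noether theorem, a further such multiplication gives a matrix $z$ which commutes with $\mathcal S$. Then
$$\operatorname{span}\Lambda_n=\mathcal A_0z^n=z^n\mathcal A_0,\qquad \mathcal A=\mathcal S[z]+\mathcal J,$$
where $\mathcal J=\mathcal J_0\mathcal A$ is a nilpotent ideal. In particular, $\mathcal J^D=0$.

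For $\chi=(i,\beta)$ with $\beta\in\mathbb C^\times$, let $e_\chi$ be the product of the unit of $\mathcal S_i$ and the spectral projection of $z$ for $\beta$. We call $\chi$ a *state* if $e_\chi\ne0$. The $e_\chi$ are orthogonal central idempotents of $\mathcal S[z]$ with sum $1$. For a state $\chi$ and $B\in\mathcal A_0z^n$, set
$$\rho_\chi(B)=\beta^n\cdot(\text{the }\mathcal S_i\text{-component of }Bz^{-n}).$$
This is the action of $B$ on any composition factor of $\mathbb C^D$ not annihilated by $e_\chi$. So $\rho_\chi$ extends to an irreducible representation of $\mathcal A$. Let $\lambda_\chi$ be the almost sure limit of $T_k^{-1}\log\|\rho_\chi(g_1\cdots g_k)\|$; see [FK60].

Write $\zeta\chi=(i,\zeta\beta)$. If $\chi$ and $\zeta\chi$ are both states, then $\rho_{\zeta\chi}=\zeta^n\rho_\chi$ on $\Lambda_n$, and hence $\lambda_{\zeta\chi}=\lambda_\chi+\log|\zeta|$. If moreover $|\zeta|=1$, we call $\zeta$ a *resonance*. The map $(g,n)\mapsto\zeta^n$ is then an algebraic character of a connected group. Therefore *the resonances generate a torsion-free group*.

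Set $Y_\chi(t)=\log\|\rho_\chi(g(0,s))\|-\lambda_\chi s$, where $s$ is the last epoch not exceeding $t$.

**Proposition 4.2.** *Under both $\mathbb P$ and $\mathbb P_\ell$, the process $(Y(\theta\ell)/\sqrt\ell)_{0\le\theta\le1}$ converges in distribution to the same centered Brownian motion $W$. Uniformly over all epochs $s\le t\le\ell$, we have*
$$\log\|\rho_\chi(g(s,t))\|=\lambda_\chi(t-s)+Y_\chi(t)-Y_\chi(s)+o_P(\sqrt\ell).\tag{4.1}$$

**Definition 4.3 (Chain).** Let $f\ne0$ be a linear form on $\mathcal A$. A non-empty word $\chi_1\ldots\chi_k$ of states is a *chain* of $f$ if
$$f(\mathcal Ae_{\chi_1}\mathcal Ae_{\chi_2}\cdots\mathcal Ae_{\chi_k}\mathcal A)\ne0.$$
Let $\lambda_f$ be the largest $\lambda_\chi$ of a state occurring in a chain. A chain is *dominant* if all its states have exponent $\lambda_f$. The set of dominant chains of length at most $D$ is denoted by $\mathcal C_f$.

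Deleting or repeating letters turns chains into chains. Since $e_\chi\mathcal Ae_{\chi'}\subseteq\mathcal J$ for $\chi\ne\chi'$, a chain without equal neighbors has length at most $D$.

A *resonant sequence* is a non-zero sequence $U(\ell)=\sum_\zeta r_\zeta(\ell)\zeta^\ell$, where the $r_\zeta$ are polynomials and $\zeta$ runs through the resonances.

**Theorem D (Matrix Coefficients).** *For every connected walk and every linear form $f\ne0$ on $\mathcal A$, there is a countable set $\mathcal U$ of resonant sequences such that the following holds under $\mathbb P_\ell$.*

*(a) If $\ell\to\infty$ such that $\log|U(\ell)|=o(\ell)$ for each $U\in\mathcal U$, then $\log|f(g(0,\ell))|=\lambda_f\ell+o_P(\ell)$.*

*(b) If $\ell\to\infty$ such that $\log|U(\ell)|=o(\sqrt\ell)$ for each $U\in\mathcal U$, then*
$$\log|f(g(0,\ell))|=\lambda_f\ell+\operatorname{LP}_{\mathcal C_f}(Y;\ell)+o_P(\sqrt\ell).$$
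*Consequently, $(\log|f(g(0,\ell))|-\lambda_f\ell)/\sqrt\ell$ converges in distribution to $\operatorname{LP}_{\mathcal C_f}(W;1)$.*

*If $f$ and the $g_i$ have algebraic entries, then the $U\in\mathcal U$ can be chosen with algebraic roots and coefficients.*

### 4.3 Reduction of Regular Sequences to Graded Walks

Let $x$ be as in Theorem A. Choose a non-empty word $\mathsf w$ such that $M=A_{\mathsf w}$ has least rank; if (E) holds, take a product as in (E). If $M=0$, then $x(n)=0$ for almost all $n$, and Theorems A and B hold with $h=0$. Otherwise, let $V$ be the row space of $M$. For every word $c$ ending in $\mathsf w$, right multiplication by $A_c$ maps $V$ into itself. This map is bijective because the rank of $M$ is minimal.

Cut an infinite string of independent uniform digits into pieces $c_0,c_1,\dots$, each being the shortest prefix of the remaining string which ends in $\mathsf w$. The pieces are independent and identically distributed, and their lengths have exponential tails. For $i\ge1$, set
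$$\gamma_i=(A_{c_i}|_V,\ |c_i|).$$

In an algebraic basis of $V$, the entries of $g_i$ lie in a fixed number field. Their conjugates and a common denominator are bounded by $e^{O(\tau_i)}$. Taking the norm of $\det g_i\ne0$ gives $|\det g_i|\ge e^{-O(\tau_i)}$, so $\log\|g_i^{\pm1}\|=O(\tau_i)$. We thus have a graded walk, and we replace it by the connected walk of Lemma 4.1.

If the digits of $n$ contain $\mathsf w$, let $c_0$ be their first piece and define the linear form
$$f_n(g)=(uA_{c_0})\,g\,v\bigl(\lfloor n/q^{|c_0|}\rfloor\bigr)\qquad(g\in\mathcal A).$$
Let $\Omega_0$ consist of those $n$ for which $f_n$ is undefined or zero. Sort the remaining $n$ into classes $\Omega_1,\dots,\Omega_h$ according to the set $\mathcal C_{f_n}$. For $n\in\Omega_j$, put
$$\alpha_j=\frac{\lambda_{f_n}}{p\log q},\qquad Z_j=\frac{\operatorname{LP}_{\mathcal C_{f_n}}(W;1)}{\sqrt{p\log q}}.$$

## 5 Three Particular Sequences

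In these examples, the $A_r$ are invertible and we take $\mathsf w=0$. The group $\Lambda'$ then contains a power of every element of the group generated by the pairs $(A_r,1)$. Condition (E) holds for $A_0$ in each case. The first two examples are also within reach of the classical theory.

### 5.1 Stern's Diatomic Sequence

For Stern's sequence $d$, we take $v(n)=(d(n),d(n+1))^\top$ and
$$A_0=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad A_1=\begin{pmatrix}1&1\\0&1\end{pmatrix}.$$
Any positive powers of $A_0$ and $A_1$ generate the full matrix algebra. So there is one state, no $f_n$ vanishes, and $\log d(n)$ is asymptotically normal. This is the limit law of [BDS19], without the error term given there.

### 5.2 Unbordered Factors in the Thue–Morse Sequence

Let $b(n)$ count the unbordered factors of length $n$. By [HKL22, Section 7.2], the vector $v(n)=(b(4n+1),b(4n+2),b(4n+3))^\top$ satisfies the recurrence with offset $3$ and
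$$A_0=\begin{pmatrix}1&0&0\\1&0&1\\-1&1&0\end{pmatrix},\qquad A_1=\begin{pmatrix}0&0&1\\-1&1&1\\2&0&1\end{pmatrix}.$$
We have $A_1^2=I+3\Pi$ with the projection $\Pi=\frac13(1,1,2)^\top(1,0,1)$. Hence $\mathcal A$ contains $\Pi$ and its conjugates by $A_0$ and $A_1A_0$. These are multiples of $(1,3,0)^\top(0,1,0)$ and $(0,1,1)^\top(-3,2,1)$.

The three columns are independent, so are the three rows, and all nine pairings are non-zero. Thus $\mathcal A$ is the full matrix algebra. As $v(3)$, $v(4)$ and $v(5)$ are non-zero, so is $v(n)$ for $n\ge3$. The relation $b(4n)=2b(2n)$ for $n\ge2$ takes care of multiples of four. Hence $\log b(n)$ is asymptotically normal.

### 5.3 Row Sums in a Generalized Pascal's Triangle

Let $\binom{(n)_q}{(k)_q}$ count the occurrences of the $q$-ary expansion of $k$ as a scattered subword of that of $n$; compare [HKL22, Section 6]. Let $y$ be algebraic with $|1+y|\notin\{0,1\}$, and set
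$$x(n)=\sum_k\binom{(n)_q}{(k)_q}\,y^{|(k)_q|}.$$
Here $k\ge1$ runs through the integers whose digits decrease weakly from the most significant one.

**Corollary E.** *Let $n$ be uniform in $[0,N)$ and $\alpha=\log|1+y|/(q\log q)$. Then*
$$\frac{\log|x(n)|-\alpha\log N}{\sqrt{\log N}}\ \longrightarrow\ \frac{\bigl|\log|1+y|\bigr|}{\sqrt{q\log q}}\;\lambda_{\max}\Bigl(G-\frac{\operatorname{tr}G}{q}I\Bigr)$$
*in distribution as $N\to\infty$, where $G$ is a $q\times q$ GUE matrix.*

For $y>0$, this amounts to the theorem of Tracy and Widom [TW01] on longest monotone subwords. The corollary shows that the law survives the cancellation caused by negative or complex $y$.

*Proof.* Index rows and columns by $0,\dots,q-1$. Let $N_r$ be the idempotent matrix with ones in the positions $(r,j)$, $j\ge r$, and zeros elsewhere. Set $A_r=I+yN_r$ and $u=(1,\dots,1)$. Entry $j$ of $uA_c$ is the weighted number of weakly increasing subwords of $c$ with letters at most $j$. So $v(0)=(-1,0,\dots,0,1)^\top$ gives a linear representation of $x$.

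As $A_r^k=I+((1+y)^k-1)N_r$, the algebra $\mathcal A$ contains every $N_r$ and thus consists of all upper triangular matrices. The states are the diagonal positions, with $\rho_j(A_c)=(1+y)^{|c|_j}$, where $|c|_j$ counts the digit $j$ in $c$. All have the same exponent.

Every $f_n$ is non-zero on the matrix unit in position $(0,q-1)$, so its chains are the weakly increasing words. The centered digit counts converge to $(W_j-\overline W)/\sqrt q$, where the $W_j$ are independent standard Brownian motions with average $\overline W$.

Finally, $\overline W(1)$ and $(\operatorname{tr}G)/q$ have the same normal law. They are independent of $(W_j-\overline W)_j$ and of the traceless part of $G$, respectively. Dividing characteristic functions in the identity of [Ba01, GTW01] identifies the law in Theorem B. ∎

## 6 Proofs

### 6.1 Proof of the Reduction to Connected Walks

*Proof of Lemma 4.1.* Let $G^\circ$ and $H^\circ$ be the identity components of the real Zariski closures belonging to $\Lambda$ and $\Lambda_0$. Choose $\gamma\in\Lambda$ of degree $p>0$ with matrix in $G^\circ$. As $\Lambda$ normalizes $H^\circ$, the set
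$$\Lambda'=(\Lambda_0\cap H^\circ)\,\gamma^{\mathbb Z}$$
is a closed subgroup of finite index, hence open. Its degrees form $p\mathbb Z$, and its two Zariski closures are $G^\circ$ and $H^\circ$.

The cosets $\Lambda'\gamma_1\cdots\gamma_k$ form an irreducible finite Markov chain, so the return time $\sigma$ has exponential tails. The event $\sigma\ge i$ is independent of $\gamma_i$. Minkowski's inequality therefore gives finite second moments for the new steps.

As $\Lambda'$ is open, the monoid of the new walk contains $\Gamma\cap\Lambda'$. For each coset $s$, choose a representative $r_s\in\Gamma$ and an element $r_s'\in\Gamma$ with $r_sr_s'\in\Lambda'$. The Schreier generators of $\langle\Gamma\rangle\cap\Lambda'$ can be written as
$$r_s\,\delta\, r_{s\delta}^{-1}=(r_s\delta r'_{s\delta})(r_{s\delta}r'_{s\delta})^{-1}\qquad(\delta\in\Gamma).$$
So $\Gamma\cap\Lambda'$ generates a dense subgroup of $\Lambda'$. ∎

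From now on, the walk is connected. The moment assumption gives
$$\max_{i\le\ell}\bigl(\tau_i+\bigl|\log\|g_i\|\bigr|\bigr)=o_P(\sqrt\ell).\tag{6.1}$$

### 6.2 Proof of the Invariance Principle

We use three known facts. In the first two, $h_1,h_2,\dots$ are independent and identically distributed in $\mathrm{GL}_d(\mathbb R)$ and satisfy the moment condition of Theorem C. Their support is *strongly irreducible*: it preserves no finite union of proper non-zero subspaces.

**(F1)** [BQ16a, Theorem 1.1] With $\lambda$ the top Lyapunov exponent, $(\log\|h_1\cdots h_k\|-\lambda k)/\sqrt k$ converges to a centered normal law. (If the generated semigroup is bounded in $\mathrm{PGL}_d(\mathbb R)$, this is the classical theorem for $\log|\det|$, and the variance may vanish.)

**(F2)** [BL85, Proposition III.3.2] For each vector $y\ne0$, we have $\inf_k\|h_k\cdots h_1y\|/\|h_k\cdots h_1\|>0$ almost surely.

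**(F3)** [BQ16b, Chapters 6 and 8] Let $L$ be a Zariski connected real reductive group and $\kappa$ its Cartan projection onto the Weyl chamber. For each irreducible real algebraic representation $\sigma$, there is a linear form $\omega_\sigma$ with $\log\|\sigma(g)\|=\omega_\sigma(\kappa(g))+O(1)$ on $L$.

By compactness of the unit sphere and by transposition, (F2) implies
$$\log\|Rh_1\cdots h_k\|=\log\|R\|+\log\|h_1\cdots h_k\|+O_P(1)\tag{6.2}$$
uniformly in $k$ and in the non-zero matrix $R$. The same holds with $R$ on the right.

*Proof of Proposition 4.2.* As a real representation, $\rho_\chi$ is irreducible or a sum of two isomorphic irreducible ones. We replace it by an irreducible constituent with a Euclidean norm; this changes norms by bounded factors. Set
$$X_\chi(i,j)=\log\|\rho_\chi(g_{i+1}\cdots g_j)\|-\lambda_\chi(T_j-T_i).$$
This is subadditive. It is the logarithmic norm of a product of the matrices $e^{-\lambda_\chi\tau_i}\rho_\chi(g_i)$. These have Lyapunov exponent zero, and are strongly irreducible by connectedness.

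*Part 1: Joint normality.* The Zariski closure of the image of $\bigoplus_\chi\rho_\chi$ is connected and reductive. For integers $n_\chi\ge0$, decompose $\bigotimes_\chi\rho_\chi^{\otimes n_\chi}$ into irreducible summands $\sigma$. By (F3), the linear form $\sum n_\chi\omega_{\rho_\chi}$ is the maximum of the $\omega_\sigma$ on the Weyl chamber, so it equals one of them. For this $\sigma$,
$$\sum_\chi n_\chi\log\|\rho_\chi(g)\|=\log\|\sigma(g)\|+O(1).$$
By (F1), $\sum n_\chi X_\chi(0,k)/\sqrt k$ has a centered normal limit.

Every limit point of the law of $X(0,k)/\sqrt k$ has normal marginals, so its characteristic function is entire. On the positive orthant, this function is Gaussian and does not depend on the limit point. Hence $X(0,k)/\sqrt k$ converges to a centered normal vector.

*Part 2: A maximal inequality.* We apply Ottaviani's argument twice. By (F1) and (6.2), there is a constant $C$ with the following property for all $n\ge1$. Multiplying a given matrix on either side by a given number $j\le n$ of fresh factors lowers its logarithmic norm by at most $C\sqrt n$, with probability at least $1/2$.

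Stop at the first $j\le n$ for which some $X_\chi(i,j)$ exceeds $(y+2C)\sqrt n$. With conditional probability at least $1/2$, we then have $X_\chi(i,n)>(y+C)\sqrt n$. Now reverse time and stop at the largest $i$ with the latter property. This gives
$$\mathbb P\Bigl(\max_{0\le i\le j\le n}X_\chi(i,j)>(y+2C)\sqrt n\Bigr)\le4\,\mathbb P\bigl(X_\chi(0,n)>y\sqrt n\bigr).\tag{6.3}$$

*Part 3: Approximation by independent increments.* Let $\varepsilon>0$ and cover $[0,k]$ by $m$ consecutive cells of length $\lceil k/m\rceil$. Choose first $m$ and then $k$ large. By (6.2), (6.3) and the normal tails, the following hold with probability at least $1-\varepsilon$:

- $X_\chi(i,j)\le\varepsilon\sqrt k$ whenever $i\le j$ lie in one cell;
- $|X_\chi|\le\varepsilon\sqrt k$ on each full cell;
- on each union of consecutive cells, $X_\chi$ is within $\varepsilon\sqrt k$ of its sum over these cells.

Let $\overline X(j)$ be the sum of $X$ over the cells completed by time $j$. Subadditivity bounds $X_\chi(i,j)$ from above through the cells inside $[i,j]$, and from below through the union of the cells meeting $[i,j]$. Hence
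$$X(i,j)=\overline X(j)-\overline X(i)+O(\varepsilon\sqrt k)$$
uniformly. The cells are independent, so Part 1 shows that $X(0,\lfloor\theta k\rfloor)/\sqrt k$ converges to a Brownian motion. We also obtain $X(i,j)=X(0,j)-X(0,i)+o_P(\sqrt k)$ uniformly. As $T_k/k\to\mathbb E\tau_1$, the proposition follows under $\mathbb P$.

*Part 4: Conditioning.* Let $T$ be the first epoch after $\ell-\sqrt\ell$. Given the steps up to $T$, the probability that $\ell$ is an epoch is $\pi_{\ell-T}$. By (6.1), it tends to $\pi_\infty$ in probability. The laws of these steps under $\mathbb P$ and $\mathbb P_\ell$ are therefore at total variation distance $o(1)$. The rest of the path contributes $o_P(\sqrt\ell)$. ∎

### 6.3 The Upper Bound

Given a dominant chain $\chi_1\ldots\chi_m$ of $f$, a *damped term* is a function of $B_1,\dots,B_m\in\mathcal A$ of the form
$$f(a_0\,e_{\zeta\chi_1}B_1\,a_1\cdots e_{\zeta\chi_m}B_m\,a_m)$$
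with fixed $a_j\in\mathcal A$ and $0<|\zeta|<1$.

**Lemma 6.1.** *(a) Under $\mathbb P_\ell$, we have $\log|f(g(0,\ell))|\le\lambda_f\ell+\operatorname{LP}_{\mathcal C_f}(Y;\ell)+o_P(\sqrt\ell)$.*

*(b) Let $m\ge D$ and $B_j=g(s_j,t_j)$ for epochs in $[0,\ell]$ with $t_j-s_j=\ell/m+O(1)$. Then a damped term has modulus at most $\exp\bigl((\lambda_f+m^{-1}\log|\zeta|)\ell+O_P(\sqrt\ell)\bigr)$.*

*Proof.* Write $g_i=\bar g_i+y_i$ with $\bar g_i\in\mathcal Sz^{\tau_i}$ and $y_i\in\mathcal J_0z^{\tau_i}$. Then $\|y_i\|\le C^{\tau_i}\|g_i\|$ for a constant $C$. For an interval $I$ between epochs, let $g_I$ and $\bar g_I$ be the products of the $g_i$ and of the $\bar g_i$ in $I$. As $z/\beta$ is unipotent on the range of $e_\chi$, we have
$$\|e_\chi\bar g_I\|\le C(1+|I|)^D\|\rho_\chi(g_I)\|.$$

Expand the product of the $\bar g_i+y_i$, use $\mathcal J^D=0$, and insert $1=\sum e_\chi$. This writes $f(g(0,\ell))$ as a sum of $O(\ell^D)$ terms
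$$f(e_{\chi_1}\bar g_{I_1}\,y_{i_1}\,e_{\chi_2}\bar g_{I_2}\cdots y_{i_{k-1}}\,e_{\chi_k}\bar g_{I_k}),\qquad k\le D.$$
Such a term vanishes unless $\chi_1\ldots\chi_k$ is a chain. By (4.1) and (6.1), the logarithm of its modulus is at most
$$\lambda_f\ell-\sum_j(\lambda_f-\lambda_{\chi_j})|I_j|+\sum_jY_{\chi_j}(I_j)+o_P(\sqrt\ell),$$
uniformly over all terms. Here $Y_\chi(I)$ is the increment over $I$.

If the states with $\lambda_{\chi_j}<\lambda_f$ occupy more time than $\ell^{3/4}$, the term is negligible because $Y=O_P(\sqrt\ell)$. Otherwise, delete these states and enlarge the remaining intervals to cover $[0,\ell]$. By Proposition 4.2, this changes the sum of increments by $o_P(\sqrt\ell)$. This proves (a).

For (b), expand all $B_j$ in the same way. In a non-zero term, every state has exponent at most $\lambda_f$, and fewer than $D\le m$ factors $y_i$ occur. So one whole block $B_j$ is spent in the state $\zeta\chi_j$, whose exponent is $\lambda_f+\log|\zeta|$. ∎

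### 6.4 The Lower Bound

Fix a dominant chain $\chi_1\ldots\chi_m$ of $f$ with $m\ge D$, and write $\chi_j=(i_j,\beta_j)$. For $n\in\mathbb Z$, let $\mathcal T_n\subseteq\mathcal A^{\otimes(m+1)}$ be the span of all $b_0\otimes\dots\otimes b_m$ with $b_j\in\mathcal A_0z^{d_j}$ and $\sum d_j=n$. Let $\mathcal F_n$ be the span of the corresponding functions
$$(B_1,\dots,B_m)\mapsto f(b_0B_1b_1\cdots B_mb_m).$$
We first show that a combination of insertions of fixed total degree isolates the chain.

**Lemma 6.2.** *There is a resonant sequence $U$ with the following property. For every $n\in\mathbb Z$ and every linear form $\varphi$ on $\bigotimes_j\mathcal S_{i_j}$, there is an $F\in\mathcal F_n$ such that*
$$F(B_1,\dots,B_m)=U(n+\ell_1+\dots+\ell_m)\,\varphi\bigl(\rho_{\chi_1}(B_1)\otimes\dots\otimes\rho_{\chi_m}(B_m)\bigr)+\Delta(B_1,\dots,B_m)$$
*for all $\ell_j\in\mathbb Z$ and $B_j\in\mathcal A_0z^{\ell_j}$. Here $\Delta$ is a fixed finite sum of damped terms.*

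*Proof.* It suffices to treat $n=0$, because we may then replace $B_1$ by $\beta_1^{-n}z^nB_1$. The space $\mathcal F_0$ is stable under multiplying any argument on either side by an element of $\mathcal S$. For $j\ge2$, it is also stable under the substitution $\Theta_j$ which replaces $(B_1,B_j)$ by $(z^{-1}B_1,zB_j)$.

*Part 1: Going deep into the radical.* Choose $k_0,\dots,k_m\ge0$ with maximal sum such that
$$f(\mathcal J^{k_0}e_{\zeta\chi_1}\mathcal J^{k_1}\cdots e_{\zeta\chi_m}\mathcal J^{k_m})\ne0$$
for some $\zeta$ with $|\zeta|=1$. Here $\mathcal J^0=\mathcal A$ and $\mathcal J_0^0=\mathcal A_0$. Such a choice exists because we have a chain and $\mathcal J$ is nilpotent.

We have $\mathcal J^k=\sum_d\mathcal J_0^kz^d=\sum_dz^d\mathcal J_0^k$. So there are $b_j\in\mathcal J_0^{k_j}$ such that one of the functions
$$F_\zeta(B_1,\dots,B_m)=f(b_0\,e_{\zeta\chi_1}B_1\,b_1\cdots e_{\zeta\chi_m}B_m\,b_m)$$
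with $|\zeta|=1$ is non-zero at suitable powers of $z$.

*Part 2: Selecting the states.* The $\Theta_j$ are commuting operators on $\mathcal A^{\otimes m}$. The projection onto their joint generalized eigenspace for the eigenvalues $\beta_j/\beta_1$ is a polynomial in them. Combined with left multiplication by the units of the $\mathcal S_{i_j}$, it is left multiplication by $\sum_\zeta e_{\zeta\chi_1}\otimes\dots\otimes e_{\zeta\chi_m}$, where $\zeta$ runs through $\mathbb C^\times$. Hence $\sum_\zeta F_\zeta\in\mathcal F_0$.

For $|\zeta|>1$, we have $F_\zeta=0$ by the definition of $\lambda_f$. For $|\zeta|<1$, it is a damped term. For $|\zeta|=1$, it vanishes as soon as one argument lies in $\mathcal J$, by maximality. Modulo $\mathcal J$, we have
$$e_{\zeta\chi_j}B_j\equiv\zeta^{\ell_j}\rho_{\chi_j}(B_j)\cdot e_{\zeta\chi_j}\bigl(z/(\zeta\beta_j)\bigr)^{\ell_j},$$
and the factor after the dot is polynomial in $\ell_j$. Therefore
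$$\sum_{|\zeta|=1}F_\zeta=\sum_{|\zeta|=1}\zeta^{\ell_1+\dots+\ell_m}\Bigl\langle R_\zeta(\ell_1,\dots,\ell_m),\ \bigotimes_j\rho_{\chi_j}(B_j)\Bigr\rangle.$$
The $R_\zeta$ are polynomials whose values are linear forms. They are not all zero, and only resonances contribute.

*Part 3: Simplifying the polynomials.* Two-sided multiplications span all endomorphisms of the full matrix algebra $\bigotimes_j\mathcal S_{i_j}$. Choose $y_0$ such that the polynomials $r_\zeta=\langle R_\zeta,y_0\rangle$ are not all zero. The endomorphism $y\mapsto\varphi(y)y_0$ replaces $R_\zeta$ by $r_\zeta\varphi$.

The operator $(\beta_1/\beta_j)\Theta_j-1$ acts on each $r_\zeta$ as the difference operator which raises $\ell_j$ and lowers $\ell_1$ by one. Apply a longest product of these operators which does not annihilate all $r_\zeta$. The resulting polynomials are invariant under all these shifts, so they depend only on $\ell_1+\dots+\ell_m$. They define $U$, which does not depend on $\varphi$.

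As $\mathcal S[z]$ commutes with the $e_\chi$, all operations used here preserve sums of damped terms. ∎

Next, we show that actual steps of the walk provide insertions in general position. We identify a tuple $\mathbf c=(c_0,\dots,c_m)\in\Lambda^{m+1}$ of total degree $n$ with its tensor in $\mathcal T_n$.

**Lemma 6.3.** *For every $\varepsilon>0$, there are $n\in\mathbb N$, $\eta>0$ and tuples $\mathbf c^1,\dots,\mathbf c^Q\in\Gamma^{m+1}$ of total degree $n$ with the following property. Every linear form $\Phi$ on $\mathcal T_n$ satisfies $|\Phi(\mathbf c^\nu)|\ge2\eta\|\Phi\|$ for all but at most $\varepsilon Q$ indices $\nu$.*

*Proof.* Let $\psi$ be a continuous finite-dimensional representation of $\Lambda^{m+1}$. Let $V_n$ be the span of the $\psi(\mathbf c)$ for $\mathbf c\in\Gamma^{m+1}$ of total degree $n$. For such a tuple of total degree $d$, both $\psi(\mathbf c)V_n$ and $V_n\psi(\mathbf c)$ lie in $V_{n+d}$. All large degrees occur in $\Gamma$. So $\dim V_n$ is constant for $n\ge n_1$, say, and both inclusions are then equalities.

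A product of such tuples and their inverses with total degree zero thus preserves $V_n$ under left multiplication for all large $n$. Cancelling a factor on the right shows that it does so for all $n\ge n_1$. Hence, for $n\ge n_1$, the space $V_n$ contains the images of all tuples in $\Lambda^{m+1}$ of total degree $n$.

The dimension $\delta$ of $\mathcal T_n$ does not depend on $n$. Choose $Q\ge\max\{\delta,\delta/\varepsilon\}$, and apply the preceding argument to a sum of tensor powers. For large $n$, a polynomial of degree at most $2^Q$ on $\mathcal T_n$ which vanishes on the tuples from $\Gamma^{m+1}$ then vanishes on those from $\Lambda^{m+1}$.

The latter tuples span $\mathcal T_n$. They form an irreducible set, being the image of $\Lambda_n\times\Lambda^m$ under
$$(a,a_1,\dots,a_m)\mapsto\bigl(a(a_1\cdots a_m)^{-1},a_1,\dots,a_m\bigr).$$
So the tuples from $\Gamma^{m+1}$ are not covered by $2^Q$ proper subspaces of $\mathcal T_n$.

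We can therefore choose $\mathbf c^1,\dots,\mathbf c^Q$ successively such that any $\delta$ of them form a basis. There are finitely many such bases. For small $\eta$, the required inequality thus holds for at least one member of each, whatever $\Phi$ is. It fails for fewer than $\delta$ indices. ∎

**Proposition 6.4.** *Let $U$ be as in Lemma 6.2. If $\ell\to\infty$ with $\log|U(\ell)|=o(\ell)$, then under $\mathbb P_\ell$,*
$$\log|f(g(0,\ell))|\ge\lambda_f\ell+\sum_{j=1}^m\Bigl(Y_{\chi_j}\bigl(\tfrac{j\ell}m\bigr)-Y_{\chi_j}\bigl(\tfrac{(j-1)\ell}m\bigr)\Bigr)+\log|U(\ell)|-o_P(\sqrt\ell).\tag{6.4}$$

*Proof.* Fix $\varepsilon>0$ and take the data of Lemma 6.3. Write each $c_j^\nu$ as a product of elements of the support. Let $\tilde c_j^\nu$ be a string of independent steps, conditioned to lie in small neighborhoods of these elements. We choose the neighborhoods such that degrees are unchanged and $\|\tilde{\mathbf c}^\nu-\mathbf c^\nu\|\le\eta$ in $\mathcal T_n$.

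*Part 1: Insertions hardly change the distribution.* Let $K$ be a large integer. Choose independent uniform integers
$$t_0\in[K,2K),\qquad t_j\in\lfloor j\ell/m\rfloor+[0,K)\quad(0<j<m),\qquad t_m\in\ell-n-[K,2K).$$
They cut $[0,\ell-n]$ into intervals of lengths $\ell_0,\dots,\ell_{m+1}$. Given $\mathbf t=(t_j)$, take independent bridges $\omega_0,\dots,\omega_{m+1}$ of these lengths, with matrix products $B_0,\dots,B_{m+1}$. For each $\nu$, form the string of steps
$$\omega^\nu=\omega_0\,\tilde c_0^\nu\,\omega_1\cdots\omega_m\,\tilde c_m^\nu\,\omega_{m+1}.$$

Fix $\nu$. Given $\mathbf t$, the string $\omega^\nu$ is a bridge of length $\ell$ conditioned on an event $O_{\mathbf t}$. This event says that $m+1$ specified times are epochs and are followed by steps in the chosen neighborhoods. So the law of $\omega^\nu$ has the density
$$H=\mathbb E_{\mathbf t}\bigl[\mathbf 1_{O_{\mathbf t}}/\mathbb P_\ell(O_{\mathbf t})\bigr]$$
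with respect to $\mathbb P_\ell$.

Let $w>0$ be the product of the probabilities of the neighborhoods. As first $\ell$ and then $K$ tend to infinity,
$$\mathbb P_\ell(O_{\mathbf t})=\frac{w}{\pi_\ell}\prod_{j=0}^{m+1}\pi_{\ell_j}\longrightarrow w\pi_\infty^{m+1}$$
uniformly in $\mathbf t$. Likewise, $\mathbb P_\ell(O_{\mathbf t}\cap O_{\mathbf t'})\to(w\pi_\infty^{m+1})^2$ if $|t_j-t_j'|\ge\sqrt K$ for all $j$. The other pairs $(\mathbf t,\mathbf t')$ have proportion $O(K^{-1/2})$.

So $H$ is bounded and its second moment tends to $1$. We fix $K$ such that, for large $\ell$, the law of each $\omega^\nu$ is within $\varepsilon$ of $\mathbb P_\ell$ in total variation.

*Part 2: Most insertions give a large value.* The value of $f$ on the product of $\omega^\nu$ is $\Phi(\tilde{\mathbf c}^\nu)$, where
$$\Phi(b_0\otimes\dots\otimes b_m)=f(B_0b_0B_1\cdots B_mb_mB_{m+1}).$$
The form $\Phi$ does not depend on $\nu$. By Lemma 6.3, $|\Phi(\tilde{\mathbf c}^\nu)|\ge\eta\|\Phi\|$ for all but $\varepsilon Q$ indices.

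The number $n'=n+\ell_0+\ell_{m+1}$ takes finitely many values. Multiplication by $B_0$ and $B_{m+1}$ maps $\mathcal T_n$ onto $\mathcal T_{n'}$, and the inverse map has norm $O_P(1)$. So each fixed $F\in\mathcal F_{n'}$ satisfies $|F(B_1,\dots,B_m)|\le O_P(1)\|\Phi\|$.

Use Lemma 6.2 with $\varphi$ running through a basis, and note that $n'+\ell_1+\dots+\ell_m=\ell$. As $H$ is bounded, (4.1) and Lemma 6.1(b) apply to each $\omega^\nu$. The largest main term is $\exp(\lambda_f\ell+o_P(\ell))$, so the damped terms are negligible. Thus
$$\log\|\Phi\|\ge\log|U(\ell)|+\sum_{j=1}^m\log\|\rho_{\chi_j}(B_j)\|-O_P(1).$$

By Proposition 4.2, the right-hand side agrees with that of (6.4), evaluated at $\omega^\nu$, up to $o_P(\sqrt\ell)$. Averaging over $\nu$ and using Part 1, we see that (6.4) with the error term $\varepsilon\sqrt\ell$ fails with $\mathbb P_\ell$-probability at most $2\varepsilon+o(1)$. ∎

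### 6.5 Proofs of the Results on Random Matrix Products

*Proof of Theorem D.* Let $\mathcal U$ contain one sequence from Lemma 6.2 for each dominant chain of length $m\ge D$. Statement (a) follows from Lemma 6.1(a) and Proposition 6.4.

For (b), round the times in $\operatorname{LP}_{\mathcal C_f}(Y;\ell)$ to multiples of $\ell/m$. This gives a dominant chain of length $m$ and a sum as in (6.4). The loss is at most $2D$ times the largest oscillation of a component of $Y$ on an interval of length $\ell/m$. By Proposition 4.2, the loss divided by $\sqrt\ell$ tends to zero in probability as first $\ell$ and then $m$ tend to infinity. For each $m$, there are only finitely many chains. So Proposition 6.4 gives the lower bound matching Lemma 6.1(a). Convergence in distribution follows because $\operatorname{LP}$ is continuous in the uniform norm.

If the data are algebraic, then $\mathcal A$ and $\mathcal A_0$ are spanned by algebraic matrices. The constructions of Section 4.2 and Lemma 6.2 can then be carried out over $\overline{\mathbb Q}$. ∎

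*Proof of Theorem C.* Give each $g_i$ degree one and pass to the connected walk of Lemma 4.1. Let $f$ run through the matrix entries which do not vanish on $\mathcal A$. Let $\lambda'$ be the largest $\lambda_f$, and let $\mathcal C$ be the union of the $\mathcal C_f$ with $\lambda_f=\lambda'$. We claim that
$$\log\|g(0,\ell)\|=\lambda'\ell+\operatorname{LP}_{\mathcal C}(Y;\ell)+o_P(\sqrt\ell)\tag{6.5}$$
under $\mathbb P_\ell$, with no restriction on $\ell$.

The upper bound follows from Lemma 6.1(a). For the lower bound, fix $f$, a dominant chain and its sequence $U$. The form $f_d(g)=f(z^dg)$ has the same chains as $f$, and its space $\mathcal F_n$ is the space $\mathcal F_{n+d}$ of $f$. So Lemma 6.2 holds for $f_d$ with the sequence $U(\,\cdot+d)$.

Let $k$ be the order of the recurrence of $U$. The eigenvalues of its companion matrix have modulus one, so the inverse powers of this matrix are $O(\ell^k)$. Hence $\max_{0\le d<k}|U(\ell+d)|\ge c\ell^{-k}$ for some $c>0$. For each $\ell$, we use Proposition 6.4 with a maximizing $d$. As $|f_d(g)|=O(\|g\|)$, the rounding argument above gives (6.5).

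After $n$ original steps, the number of steps since the last visit to $\Lambda'$ is $O_P(1)$. These steps change the logarithmic norm by $O_P(1)$. The theorem follows from (6.5), applied to $\ell=\lfloor n/p\rfloor-d$ for bounded $d$, and from Proposition 4.2. ∎

### 6.6 Proofs of the Results on Regular Sequences

We need two estimates for a resonant sequence $U$.

**(U1)** *If the roots and coefficients are algebraic, then $\log|U(\ell)|=o(\ell)$.* Indeed, $U$ is non-degenerate because the resonances generate a torsion-free group. A theorem of Evertse [Ev84] and of van der Poorten and Schlickewei states that a non-degenerate algebraic recurrence sequence with largest root modulus $R>1$ has modulus at least $R^{(1-\varepsilon)\ell}$ for all large $\ell$; see [FH21, Appendix]. Apply it to $a^\ell U(\ell)$, where the integer $a\ge2$ makes all roots integral.

**(U2)** *We have $\log|U(\ell)|=O(\log\ell)$ outside a set of density zero.* Let $k$ be the largest degree of the $r_\zeta$. Up to $O(1/\ell)$, the number $\ell^{-k}U(\ell)$ is the value of a trigonometric polynomial at $(\zeta^\ell)_\zeta$. These points are equidistributed in a compact group, which is a connected torus by torsion-freeness. Distinct $\zeta$ give distinct characters of this torus. So the trigonometric polynomial is non-zero there, and its zero set has measure zero. This gives (U2).

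*Proof of Theorems A and B.* We use the construction of Section 4.3. The steps of the connected walk correspond to digit words, which we call code words. They form a prefix code of finite expected length, and a code word of degree $d$ has length $pd$.

*Part 1: Fixed leading digits.* Fix an integer $a>n_0$. Let $n$ be uniform in $[aq^L,(a+1)q^L)$, where $L\to\infty$ through multiples of $p$. With probability tending to one, the $L$ lowest digits of $n$ contain $\mathsf w$. They then factor uniquely as $c_0\,\omega\,c'$, where $c_0$ is the first piece, $\omega$ is a product of code words, and $c'$ is a proper prefix of a code word.

A given pair $(c_0,c')$ occurs with probability $q^{-|c_0|-|c'|}\pi_\ell$ if $\ell=(L-|c_0|-|c'|)/p$ is a non-negative integer, and does not occur otherwise. The sum of $q^{-|c_0|-|c'|}$ over all pairs is the expected length of a code word, hence finite. By dominated convergence, the law of $(c_0,c')$ converges in total variation.

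Given the pair, $\omega$ is a bridge of length $\ell$, and
$$x(n)=f(g(0,\ell))\qquad\text{with}\qquad f(g)=(uA_{c_0})\,g\,A_{c'}v(a).$$
We have $f_n(g)=f(g\,g(0,\ell))$, and $g(0,\ell)$ is a unit of $\mathcal A$. So $f_n$ and $f$ are both zero or have the same chains. The class of $n$ is therefore determined by $(a,c_0,c')$. In particular, the proportion of $\Omega_j$ in $[aq^L,(a+1)q^L)$ converges.

If $f=0$, then $x(n)=0$. Otherwise, Theorem D(a) and (U1) give $\log|x(n)|=\alpha_j\log n+o_P(\log n)$ for the class $\Omega_j$ in question. Theorem D(b) gives the limit law $Z_j$, provided that $\log|U(\ell)|=o(\sqrt\ell)$ for the sequences $U$ attached to $f$.

*Part 2: Arbitrary $N$.* Fix $k$, and let $L$ be the multiple of $p$ with $q^k\le N/q^L<q^{k+p}$. The intervals $[aq^L,(a+1)q^L)$ with $n_0<a<\lfloor N/q^L\rfloor$ cover $[0,N)$ up to $O(q^{-k}N)$ integers. Only finitely many $a$ occur for each $k$, and $k$ is arbitrary.

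By Part 1, the functions $\theta\mapsto q^{-L}\#(\Omega_j\cap[0,\theta q^L))$ therefore converge locally uniformly as $L\to\infty$ through multiples of $p$. The limit $G_j$ is Lipschitz continuous and satisfies $G_j(q^p\theta)=q^pG_j(\theta)$. Setting $\Psi_j(t)=q^{-t}G_j(q^t)$ proves Theorem A(a). The same covering gives Theorem A(b) and A(c).

*Part 3: The exceptional set.* Altogether, countably many sequences $U$ occur. For fixed $k$, $c_0$ and $c'$, the difference $\lfloor\log_qN\rfloor-p\ell$ is bounded. So (U2) excludes countably many sets of values of $\lfloor\log_qN\rfloor$, each of density zero. There is a single set $\mathcal E$ of density zero which contains all but finitely many elements of each. Outside $\mathcal E$, Parts 1 and 2 give the formula of Theorem B. Under (H), nothing has to be excluded.

Finally, assume (E). Some power $(M^k|_V,\,k|\mathsf w|)$ with $k\ge1$ lies in $\Lambda'$. If $\zeta$ is a resonance, then $M^k$ has two non-zero eigenvalues with quotient $\zeta^{k|\mathsf w|/p}$. By (E), $\zeta$ is a root of unity, and so $\zeta=1$. All resonant sequences are then non-zero polynomials, and we may take $\mathcal E=\emptyset$. ∎
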